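\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{reduction}{Reduction}

\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\shift}[1]{\mathsf{X}_{#1}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\cls}[1]{\langle #1\rangle}

\title{Computational complexity of factoring, embedding, and conjugacy
for irreducible sofic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two sofic shifts can be compared by asking whether one maps to, factors onto,
embeds in, or is conjugate to the other. We study the complexity of these
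questions when the shifts are given by labeled graphs. Our main result is that
deciding whether an irreducible sofic shift factors onto another of lower
entropy is $\NEXP$-complete. So is deciding whether there is any sliding block
code from one sofic shift to another. The upper bounds allow nondeterministic
presentations. The lower bounds hold already for mixing shifts of almost finite
type, given by irreducible deterministic presentations. On these restricted
inputs we also show that embedding is $\NEXP$-hard, conjugacy is $\PSPACE$-hard,
and equality of zeta functions is $\PSPACE$-complete.
\end{abstract}

\section{Introduction}

A sofic shift is the set of label sequences of the bi-infinite paths in a finite
labeled graph. The central questions about these systems concern the maps between
them. For irreducible shifts of finite type (SFTs) of different entropies, the
answers are simple. The embedding theorem of Krieger~\cite{Kr82} and the factor
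theorem of Boyle~\cite{Bo83} say that the only obstructions come from the periods
and numbers of periodic points. For sofic shifts, the known conditions are either
partial or much more complicated.

Cai and Frongillo~\cite{CF} classified seven decision problems about
deterministic presentations, including equality and containment of the presented
shifts. All seven are $\PSPACE$-complete in general and solvable in polynomial
time on irreducible presentations. One might therefore hope that irreducibility
also tames the questions about maps, which are listed in
Table~\ref{tab:problems}.

We show that it does not, and we determine the exact complexity of two of them.
\textsc{Homomorphism} and \textsc{Factor} are $\NEXP$-complete, and
\textsc{Embedding} is $\NEXP$-hard. \textsc{Conjugacy} is $\PSPACE$-hard, and
\textsc{Zeta} is $\PSPACE$-complete on deterministic presentations. Each lower
bound holds for irreducible deterministic presentations of mixing shifts of
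almost finite type.

Since $\mathsf{NP}\neq\NEXP$, the first three lower bounds are unconditional. No
extension of the theorems of Krieger and Boyle to mixing sofic shifts can have a
hypothesis that is checkable in polynomial time, even with the help of a
polynomial-size witness. For SFTs given by adjacency matrices, Boyle's condition
can be checked in polynomial time. We prove no upper bound for \textsc{Embedding}
or \textsc{Conjugacy}.

\begin{table}[t]
\centering
\begin{tabular}{ll}
\toprule
Problem & Decision\\
\midrule
\textsc{Homomorphism} & Is there a sliding block code $\shift G\to\shift H$?\\
\textsc{Factor} & Given $h(\shift G)>h(\shift H)$, does $\shift G$ factor onto $\shift H$?\\
\textsc{Embedding} & Given $h(\shift G)<h(\shift H)$, does $\shift G$ embed in $\shift H$?\\
\textsc{Conjugacy} & Are $\shift G$ and $\shift H$ conjugate?\\
\textsc{Zeta} & Do $\shift G$ and $\shift H$ have the same zeta function?\\
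\bottomrule
\end{tabular}
\caption{The problems we study. The input is a pair of presentations $G,H$. In
\textsc{Factor}, both shifts are required to be irreducible.}
\label{tab:problems}
\end{table}

\subsection{Relation to the literature}

\paragraph{Factor maps}
Characterizing the lower entropy factors of a sofic shift is Problem~8.1 in
Boyle's list~\cite{Bo08}. After partial results of Boyle~\cite{Bo83} and
Thomsen~\cite{Th04}, Krieger~\cite{Kr11} gave decidable criteria for
homomorphisms between irreducible sofic shifts and for lower entropy factor maps
between mixing ones. This is the closest earlier work. We know of no previous
complexity bounds for either problem beyond decidability.

Our upper bound follows Krieger's plan: cut a point at markers, imitate periodic
points near the cuts, and use the syntactic monoid to join the pieces. Salo and
T\"orm\"a~\cite{ST} combine markers with Ramsey's theorem in a similar way to
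decide whether a block map has a section. Krieger's criterion assigns images to
individual periodic words and connecting words. We show that it suffices to assign
images to pairs consisting of a syntactic class and a length. Together with a
Ramsey bound of Jecker~\cite{Je}, this gives certificates of singly exponential
size.

\paragraph{Embeddings}
Embedding theorems are known for special sofic targets~\cite{Th04}, most recently
for near Markov shifts~\cite{MMW}. These form a subclass of the shifts of almost
finite type. Our lower bound limits what can be expected for the larger class.

\paragraph{Conjugacy}
A recent preprint proves that conjugacy of mixing SFTs is decidable~\cite{SFT}.
Cai and Frongillo observed that conjugacy of sofic shifts is $\PSPACE$-hard,
using reducible presentations. Their positive instances are pairs of equal
shifts. Equality is easy to test on irreducible presentations, so our reduction
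needs a nontrivial conjugacy.

\paragraph{Automata and complexity theory}
The $\NEXP$ lower bounds start from dependency quantified Boolean
formulas~\cite{PRA}. The $\PSPACE$ lower bound starts from a variant of Kozen's
automata intersection problem~\cite{Ko}, as in~\cite{CF}; for injective automata,
see~\cite{BMMW}. It also uses a parity gadget in the spirit of Cai, F\"urer, and
Immerman~\cite{CFI}.

\section{Background and Setting}

\subsection{Shift spaces and presentations}

Our terminology is that of Lind and Marcus~\cite{LM}. A \emph{presentation} is a
nonempty finite labeled graph $G$ in which every vertex has an incoming and an
outgoing edge. It presents the shift $\shift G$ of labels of bi-infinite paths.
We write $\Bc(X)$ for the set of words occurring in a shift $X$, including the
empty word, and $h(X)$ for its entropy. A word has \emph{period} $p$ if its
letters at distance $p$ agree. It is \emph{primitive} if it is not a power of a
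shorter word.

A \emph{homomorphism}, or sliding block code, is a continuous shift-commuting map
$\varphi\colon X\to Y$. It has a \emph{radius} $R$, meaning that $\varphi(x)_i$
depends only on $x_{[i-R,i+R]}$. Factor maps, embeddings, and conjugacies are the
surjective, injective, and bijective homomorphisms. More generally, a
\emph{local rule} is a shift-commuting rule whose output at a position depends
only on a bounded window around it.

Let $p_j(X)$ count the points fixed by the $j$th power of the shift. Two shifts
have the same zeta function exactly when these counts all agree. They are
\emph{eventually conjugate} if their $j$th powers are conjugate for all large
$j$, in which case the counts agree for all large $j$.

\subsection{Types of presentations}

A presentation is \emph{irreducible} if it is strongly connected, and
\emph{deterministic} if the edges leaving each vertex have distinct labels. It is
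\emph{left-closing} if, for some $D$, any two paths of length $D$ with the same
label and the same terminal vertex have the same last edge. A shift with an
irreducible, deterministic, left-closing presentation is of \emph{almost finite
type} (AFT). If the cycle lengths of an irreducible presentation have greatest
common divisor $1$, then the shift is mixing.

A word $w\in\Bc(X)$ is \emph{(intrinsically) synchronizing} if
$uw,wv\in\Bc(X)$ implies $uwv\in\Bc(X)$. Every word of $\Bc(X)$ that contains a
synchronizing word is synchronizing. An irreducible sofic shift has synchronizing
words. It also has an irreducible deterministic presentation, its \emph{Fischer
cover}, in which all paths labeled by a given synchronizing word end at the same
vertex (\cite[\S3.3]{LM}, \cite[Lemma~2.2]{CF}). The Fischer cover can be
computed from any irreducible deterministic presentation in polynomial time, so
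our lower bounds apply to Fischer covers as well.

\subsection{Basic results}

Call words $w,w'$ equivalent if $uwv\in\Bc(X)\Leftrightarrow uw'v\in\Bc(X)$ for
all $u,v$. The classes $[w]$ form the \emph{syntactic monoid} $S$ of $X$. The
words outside $\Bc(X)$, if there are any, form one class, denoted $0$. Whether a
word is synchronizing depends only on its class, so we may speak of synchronizing
classes.

Suppose $X$ has a presentation with $n$ vertices. Then $[w]$ is determined by the
Boolean matrix recording which pairs of vertices are joined by a path labeled
$w$. Hence $|S|\le 2^{n^2}$, and the multiplication table of $S$ can be computed
in exponential time. Every $s\in S$ has a unique idempotent power, which equals
$s^\omega$ for some $1\le\omega\le|S|$.

\begin{lemma}\label{lem:basic}
Let $X$ be a sofic shift with syntactic monoid $S$.
\begin{enumerate}[(i)]
\item If $b$ is synchronizing and $bwb\in\Bc(X)$, then $[b(wb)^j]=[b]$ for all
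$j\ge0$.
\item For every word $z$ and every $m\ge1$, there is a word $z'$ with
$[z']=[z]$, $|z'|\equiv|z|\pmod m$, and $|z'|<|S|m$.
\item Let $I,I'$ be intervals such that $x_I$ and $x_{I'}$ have least periods $p$
and $p'$. If $|I\cap I'|\ge p+p'$, then $p=p'$ and $x_{I\cup I'}$ has period $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), each of the words $ubv$ and $ubwbv$ lies in $\Bc(X)$ exactly when $ub$
and $bv$ both do. Thus $[bwb]=[b]$, and we induct on $j$. For (ii), if
$|z|\ge|S|m$, then two prefixes of $z$ have the same class and the same length
modulo $m$. Delete the factor between them and repeat. For (iii), the overlap has
period $\gcd(p,p')$ by the Fine--Wilf theorem. It contains a full period of each
word, so both words have period $\gcd(p,p')$.
\end{proof}

The next result combines Theorems~1 and~2 of~\cite{Je}, applied to the monoid of
Boolean $n\times n$ matrices.

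\begin{theorem}[Jecker]\label{thm:ramsey}
Suppose $X$ has a presentation with at most $n$ vertices, and let
$\rho=(2\cdot2^{4n^2})^{(n^2+n+2)/2}$. Every word of length $\rho$ has a factor
$ff'$ such that $f,f'$ are nonempty and $[f]=[f']$ is idempotent.
\end{theorem}

We also need the marker lemma of Krieger~\cite{Kr82}, in the form used
in~\cite{Bo83}.

\begin{lemma}\label{lem:marker}
Let $K'\ge N\ge1$. There is a local rule that selects positions in each $x\in X$,
called markers, with the following properties. Distinct markers are at least $N$
apart. If $x_{[i-K',i+K']}$ has no period less than $N$, then some marker is at
distance less than $N$ from $i$.
\end{lemma}

\begin{proof}
List the words of length $2K'+1$ that have no period less than $N$. For each in
turn, mark the center of every occurrence that is at distance at least $N$ from
all earlier markers. Two occurrences of the same listed word are at least $N$
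apart, so the markers added in one round do not conflict.
\end{proof}

\section{Complexity Upper Bounds and Algorithms}\label{sec:upper}

In this section we prove the following.

\begin{theorem}\label{thm:upper}
\textsc{Homomorphism} and \textsc{Factor} are in $\NEXP$ for arbitrary
presentations.
\end{theorem}

We describe a certificate for the existence of a homomorphism, and prove that it
is necessary and sufficient. We then show how to make a homomorphism surjective.

\subsection{Certificates}

Let $X=\shift G$ and $Y=\shift H$, and let $n$ be the total number of vertices.
Let $S$ and $T$ be the syntactic monoids of $X$ and $Y$, with classes written
$[\,\cdot\,]$ and $\cls{\,\cdot\,}$. With $\rho$ as in
Theorem~\ref{thm:ramsey}, set
\[
M=|S||T|,\qquad N=2\rho+2M^3,\qquad K=2M^2N .
\]
All of these numbers are at most $2^{O(n^4)}$.

A \emph{type} is a pair $\tau=(s,p)$ with $1\le p<N$ such that $s$ is the class
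of a word of length $p$ and no power of $s$ is $0$. We write $e_\tau$ for the
idempotent power of $s$. The \emph{type graph} $\Gamma$ has the types as
vertices. Each of its edges has a \emph{value} in $S$ and a \emph{length}, and
the edges are of two kinds.
\begin{itemize}
\item Each type $\tau=(s,p)$ has one \emph{loop}, of value $s$ and length $p$.
\item From $\tau=(s,p)$ to $\tau'=(s',p')$, possibly with $\tau=\tau'$, there is
a \emph{bridge} of value $g$ and length $\ell$ whenever $g$ is the class of a
word of length $\ell$ and
\[
g=e_\tau\, g\, e_{\tau'}\ne0,\qquad M^2(p+p')\le\ell\le5K .
\]
\end{itemize}
Bridges are longer than the loops at their endpoints, so an edge is determined by
its endpoints, value, and length.

A \emph{certificate} assigns to each edge of length $\ell$ a word of length
$\ell$ over the alphabet of $Y$, subject to one condition:
\begin{quote}
$(*)$ If the product of the values along a path in $\Gamma$ is nonzero, then the
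concatenation of the assigned words lies in $\Bc(Y)$.
\end{quote}
A certificate is \emph{synchronizing} if every bridge with a synchronizing value
is assigned a synchronizing word of $Y$.

\begin{theorem}\label{thm:cert}
\begin{enumerate}[(i)]
\item There is a homomorphism $X\to Y$ if and only if there is a certificate.
\item Suppose $X$ is irreducible and infinite. There is a homomorphism $X\to Y$
whose image contains a synchronizing word of $Y$ if and only if there is a
synchronizing certificate.
\end{enumerate}
\end{theorem}

\subsection{Finding a certificate from a homomorphism}

The radius of the given homomorphism is not bounded in advance. We read off the
image of each edge from a heavily padded word, and then use pumping to restore
the correct length.

\begin{proof}[Proof of Theorem~\ref{thm:cert}, forward directions]
Let $\varphi\colon X\to Y$ have radius $R$. For each type $\tau=(s,p)$, choose a
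word $u_\tau$ of length $p$ and class $s$. Then $u_\tau^\infty\in X$. Let
$v_\tau$ be the part of its image lying over one copy of $u_\tau$, and assign
$v_\tau$ to the loop at $\tau$. Choose $\omega\le M$ such that
$([u_\tau],\cls{v_\tau})^\omega$ is idempotent in $S\times T$, and put
$U_\tau=u_\tau^\omega$ and $V_\tau=v_\tau^\omega$. Note that $[U_\tau]=e_\tau$.

Consider a bridge from $\tau=(s,p)$ to $\tau'=(s',p')$ of value $g$ and length
$\ell$. Let $m=|U_\tau|+|U_{\tau'}|$, so that $m\le M(p+p')$. Choose any word $b$
with
\begin{equation}\label{eq:rep}
[b]=g\qquad\text{and}\qquad|b|\equiv\ell\pmod m ,
\end{equation}
and let $\hat b=U_\tau^{R+1}\,b\,U_{\tau'}^{R+1}$. Since
$e_\tau ge_{\tau'}=g\ne0$, we have $[\hat b]=g$ and
$U_\tau^\infty\,b\,U_{\tau'}^\infty\in X$. Let $z$ be the part of the image of
this point lying over $\hat b$. It begins with $V_\tau$, ends with $V_{\tau'}$,
and has length congruent to $\ell$ modulo $m$.

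Lemma~\ref{lem:basic}(ii) gives a word $z'$ with $\cls{z'}=\cls z$,
$|z'|\equiv\ell\pmod m$, and $|z'|<|T|m\le\ell$. For a suitable $j$, the word
$V_\tau^j\,z'\,V_{\tau'}^j$ has length exactly $\ell$. Its class is $\cls z$,
because $\cls{V_\tau}$ and $\cls{V_{\tau'}}$ are idempotent. Assign this word to
the bridge.

To check $(*)$, take a path from $\tau_0$ to $\tau_1$ whose values have nonzero
product. Form a word $w$ by concatenating one piece per edge: $u_\tau$ for a loop
at $\tau$, and $\hat b$ for a bridge. We claim that
$e_{\tau_0}[w]e_{\tau_1}\ne0$. If the path has no bridge, this element is a power
of $[u_{\tau_0}]$. Otherwise $e_{\tau_0}$ commutes with the values of the initial
loops and is absorbed by the first bridge, and likewise for $e_{\tau_1}$, so the
element equals $[w]$. Hence $U_{\tau_0}^\infty\,w\,U_{\tau_1}^\infty\in X$.

In this point, the piece for an edge from $\tau$ to $\tau'$ is preceded by at
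least $R$ copies of $u_\tau$ and followed by at least $R$ copies of $u_{\tau'}$.
Its image is therefore the word $v_\tau$ or $z$ defined above. The concatenation
of these images lies in $\Bc(Y)$, and it has the same class as the concatenation
of the assigned words. This proves the forward direction of (i).

For (ii), choose $w_0\in\Bc(X)$ such that the image over every occurrence of
$w_0$ contains a synchronizing word of $Y$. Consider a bridge with synchronizing
value $g$, and let $b_0$ be a word of class $g$ and length $\ell$. By
irreducibility, there is a word $w$ containing $w_0$ with $b_0wb_0\in\Bc(X)$. By
Lemma~\ref{lem:basic}(i), the word $b=b_0(wb_0)^m$ satisfies~\eqref{eq:rep}. With
this choice $z$ is synchronizing, and hence so is the assigned word.
\end{proof}

\subsection{Building a homomorphism from a certificate}

For the converse, we parse each point of $X$ as a path in $\Gamma$.

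\begin{lemma}\label{lem:cuts}
There is a local rule that selects positions in each $x\in X$, called cuts, and
gives each cut $c$ a type $\tau(c)$, with the following properties.
\begin{enumerate}[(i)]
\item The cuts are unbounded in both directions. For consecutive cuts $c<c'$, the
graph $\Gamma$ has an edge from $\tau(c)$ to $\tau(c')$ of value $[x_{[c,c')}]$
and length $c'-c$.
\item If $X$ is irreducible and infinite, then for some $x$ one of these edges is
a bridge with a synchronizing value.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $c$ a \emph{periodic cut} if $x_{[c-K,c+K)}$ has least period $p<N$ and the
word $u=x_{[c,c+p)}$ is the lexicographically least of its rotations. The word
$u$ is primitive. Since $Mp\le K$, the word $u^M$ occurs on both sides of $c$. So
$([u],p)$ is a type, and we take it as $\tau(c)$.

Suppose $c<c'$ are periodic cuts with $c'-c\le K$. Their windows overlap in at
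least $K\ge2N$ positions. By Lemma~\ref{lem:basic}(iii), they have the same least
period $p$, which is also a period of their union. A primitive word has exactly
one least rotation, so $c'\equiv c\pmod p$. It follows that $c+p$ is a periodic
cut with the same word as $c$.

Next apply Lemma~\ref{lem:marker} with $K'=K+N$. For each marker $j$, use a fixed
rule to choose a factor $ff'$ of $x_{[j,j+\rho)}$ as in
Theorem~\ref{thm:ramsey}. Call the position where $f'$ starts an \emph{anchor}.
Give it the type $(e,p_e)$, where $e=[f]=[f']$ and $p_e$ is the length of a
shortest nonempty word of class $e$. The nonempty prefixes of such a word have
distinct classes, so $p_e\le M$. Distinct anchors are more than
$N-\rho=\rho+2M^3$ apart. The \emph{cuts} are the periodic cuts together with the
anchors at distance more than $K$ from every periodic cut.

We first bound the gaps. Fix a position $i$. If $x_{[i-K',i+K']}$ has least
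period $p<N$, then one of $i,\dots,i+p-1$ is a periodic cut, by
Lemma~\ref{lem:basic}(iii). Otherwise there is an anchor within distance $N+\rho$
of $i$, and hence a cut within distance $N+\rho+K\le2K$. So consecutive cuts are
at most $5K$ apart.

Now let $c<c'$ be consecutive cuts, of types $(s,p)$ and $(s',p')$, and let
$b=x_{[c,c')}$. If both are periodic and $c'-c\le K$, then $c'=c+p$ and the
required edge is the loop. In every other case, either $c'-c>K$, or both cuts are
anchors and $c'-c>\rho+2M^3$. Either way $|b|\ge M^2(p+p')$ and $|b|\ge\rho$.

The word $b$ begins with a word of class $e_{\tau(c)}$. If $c$ is periodic, this
is a power of $u$ of length at most $K$, and if $c$ is an anchor, it is $f'$.
Similarly, $b$ ends with a word of class $e_{\tau(c')}$. Therefore
$[b]=e_{\tau(c)}[b]e_{\tau(c')}\neq 0$, and the required edge is a bridge. This
proves (i).

For (ii), choose a nonempty synchronizing word $w$ and a word $w'$ with
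$ww'w\in\Bc(X)$. The idempotent power of $[ww']$ is nonzero and synchronizing.
Let $u$ be a shortest nonempty word in this class, so $|u|\le M$. Since $X$ is
infinite, some $y\in\Bc(X)$ does not occur in $u^\infty$. Since $X$ is
irreducible and $[u]$ is idempotent, some $x\in X$ has the left tail $u^\infty$
and contains $y$.

Far to the left, all edges in the parsing of $x$ are loops. As $x$ is not
periodic, there is a first bridge. It starts at a periodic cut $c$, has length
more than $K$, and $x_{[c,c+K)}$ occurs in $u^\infty$. Since $K\ge2|u|$, the word
under this bridge contains $u$ and is synchronizing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cert}, reverse directions]
Given a certificate, define $\varphi(x)$ by replacing the word between each pair
of consecutive cuts with the word assigned to the corresponding edge. This rule
preserves lengths and is local. Along any finite part of the resulting path in
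$\Gamma$, the product of the values is the class of a word occurring in $x$. It
is therefore nonzero, and $(*)$ gives $\varphi(x)\in Y$. If the certificate is
synchronizing and $X$ is irreducible and infinite, then the image contains a
synchronizing word by Lemma~\ref{lem:cuts}(ii).
\end{proof}

\subsection{Making a homomorphism surjective}

One synchronizing word in the image gives us a place to splice in arbitrary paths
of $Y$. The entropy gap provides enough words of $X$ to name those paths.

\begin{proposition}\label{prop:onto}
Let $X,Y$ be irreducible sofic shifts with $h(X)>h(Y)$. Then $X$ factors onto $Y$
if and only if some homomorphism $X\to Y$ has a synchronizing word of $Y$ in its
image.
\end{proposition}

\begin{proof}
The forward direction is immediate. Conversely, let $\varphi$ be such a
homomorphism. In this proof $G$ and $H$ denote the Fischer covers, and
$\lambda_X>\lambda_Y\ge1$ are their spectral radii. Let $r$ be the vertex of $H$
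at which the given synchronizing word ends. Choose a cycle at a vertex $g$ of
$G$, with label $w_0$, and an offset $o$, with the following property. Whenever
$w_0$ starts at position $i$ of $x$, every path labeled $\varphi(x)$ is at $r$ at
time $i+o$.

For large multiples $d$ of $|w_0|$, the cycles of length $d$ at $g$ whose labels
begin with $w_0$ have $\Omega(\lambda_X^d)$ distinct labels, by Perron--Frobenius
theory. Only $O(\lambda_X^{d/2})$ of these labels are imprimitive. So we can fix
$d$, a primitive label $c$ of this kind, and a set $\Cc$ of more than
$\lambda_Y^d$ labels of this kind, none of which is a rotation of $c$.

The point $\varphi(c^\infty)$ shows that $H$ has a cycle of length $d$ at $r$, so
the period of $H$ divides $d$. Let $P$ be the cyclic class of $r$. Choose $k\ge1$
so large that, for $\ell=(k+2)d$, any two vertices of $P$ are joined by a path of
length $\ell$, and there is a surjection $\theta$ from $\Cc^k$ onto the set of
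paths of length $\ell$ that start in $P$.

Call $i$ a \emph{mark} of $x$ if $x_{[i,i+2d)}=cc$. Call $[i,i+\ell)$ a
\emph{cell} if $i$ and $i+\ell$ are consecutive marks and
$w=x_{[i+2d,i+\ell)}$ lies in $\Cc^k$. The cell \emph{requests} the path
$\theta(w)$. Cells are pairwise disjoint. We attach a vertex $q_i\in P$ to each
mark $i$. If one cell ends at $i$, another begins there, and the first requested
path ends where the second begins, then $q_i$ is this common vertex. Otherwise
$q_i=r$.

Define $\psi(x)$ as follows. For each cell $[i,i+\ell)$, write on
$[i+o,i+\ell+o)$ the label of a path of length $\ell$ from $q_i$ to $q_{i+\ell}$.
Use the requested path if it has these endpoints, and a fixed default path
otherwise. Everywhere else, copy $\varphi(x)$. This rule is local. A path labeled
$\varphi(x)$ is at $r$ at time $i+o$ for each mark $i$, and $q_i=r$ unless $i$
lies between two cells. So the new segments splice into that path, and
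$\psi(x)\in Y$.

Finally, take any bi-infinite path in $H$. After a shift, it is a concatenation
of paths $\theta(w_j)$ with $j\in\Zb$. Let $x\in X$ be the concatenation of the
words $ccw_j$, regarded as a sequence of aligned words of length $d$. Any
occurrence of $cc$ in $x$ contains an aligned word. That word is a rotation of
$c$, so it is one of the displayed copies of $c$. Since $c$ is primitive, the
occurrence is aligned, and hence it is one of the displayed copies of $cc$. Thus
$x$ is tiled by cells, all requests are granted, and $\psi(x)$ is a shift of the
label of the given path. So $\psi$ is onto.
\end{proof}

\subsection{Testing for homomorphisms and factor maps}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Compute $S$ and $T$. For $\ell=1,\dots,5K$ in turn, compute the set of classes of
words of length $\ell$. This yields $\Gamma$, which has exponential size. Guess a
word for each edge, and compute its class in $T$.

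To test $(*)$, search the graph whose vertices are triples $(\tau,s,t)$ with
$\tau$ a type, $s\in S$, and $t\in T$. An edge of $\Gamma$ moves $\tau$,
multiplies $s$ by its value, and multiplies $t$ by the class of its assigned
word. Condition $(*)$ holds exactly when no triple with $s\ne0$ and $t=0$ is
reachable from a triple $(\tau,1,1)$. By Theorem~\ref{thm:cert}(i), this decides
\textsc{Homomorphism} in nondeterministic exponential time.

For \textsc{Factor}, also check that the certificate is synchronizing, which can
be read from the multiplication tables. Here $X$ is infinite because $h(X)>0$, so
correctness follows from Theorem~\ref{thm:cert}(ii) and
Proposition~\ref{prop:onto}. The requirements on the input can also be checked in
exponential time: irreducibility from $S$ and $T$, and the entropy inequality by
determinizing and comparing spectral radii.
\end{proof}

\section{Complexity Lower Bounds}\label{sec:lower}

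This section proves the hardness statements in the following theorem. The
membership statements are Theorem~\ref{thm:upper} and
Proposition~\ref{prop:zeta}.

\begin{theorem}\label{thm:main}
Restrict the inputs to irreducible deterministic presentations of mixing AFT
shifts. Then
\begin{enumerate}[(i)]
\item \textsc{Homomorphism} and \textsc{Factor} are $\NEXP$-complete;
\item \textsc{Embedding} is $\NEXP$-hard;
\item \textsc{Conjugacy} is $\PSPACE$-hard, and \textsc{Zeta} is
$\PSPACE$-complete.
\end{enumerate}
\end{theorem}

\subsection{Lane graphs}

Both reductions place several automata side by side and connect them through a
common cycle. An observer who sees only a bounded window may be unable to tell
which automaton is reading it.

Fix $L\ge2$ and a letter $\#$. A \emph{block} is a word of length $L$ that has
$\#$ as its first letter and nowhere else. A \emph{lane} is a finite set of
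\emph{junctions}, some of which are \emph{gates}, together with a partial
injection $q\mapsto q\cdot B$ for each block $B$. We require every junction to
lie on a walk from a gate to a gate. Given some lanes and a \emph{width}
$W\ge1$, we build a \emph{lane graph} as follows.
\begin{enumerate}
\item For each junction $q$, add a layered deterministic automaton that starts at
$q$ and has its own interior vertices. Its complete paths are labeled by the
blocks $B$ for which $q\cdot B$ is defined, and the path labeled $B$ ends at
$q\cdot B$. Every interior vertex lies on a complete path.
\item Add a \emph{central cycle} $o_0\to o_1\to\dots\to o_L\to o_0$, with $W$
parallel edges at each step.
\item For each gate $q$, add an \emph{entry} edge $o_L\to q$ and an \emph{exit}
edge $q\to o_0$.
\end{enumerate}
Each edge added in steps 2 and 3 gets its own new letter. We call these letters
\emph{private}.

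\begin{lemma}\label{lem:lane}
The following hold for every lane graph.
\begin{enumerate}[(i)]
\item It is an irreducible deterministic presentation of a mixing AFT shift.
Private letters are synchronizing.
\item The entropy is at least $\log W$, and at most the logarithm of the largest
out-degree.
\item A periodic point with a private letter has least period greater than $L$.
A periodic point without one is a concatenation of blocks read in a single lane,
so its periods are multiples of $L$.
\item If a word contains a private letter, then it labels a path from at most one
junction.
\end{enumerate}
\end{lemma}

\begin{proof}
Determinism, irreducibility, and (ii) are clear. There are cycles of lengths
$L+1$ and $L+2$, so the shift is mixing. A private letter labels a single edge,
so it is synchronizing.

Take two paths of length $L$ with the same label and terminal vertex. If the last
letter is private, they have the same last edge. If the terminal vertex is
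interior to the automaton of a junction $q$, both paths pass through $q$ at the
last $\#$ and agree from then on. Otherwise the label is a block, and the paths
coincide because blocks act injectively. So the graph is left-closing, which
completes (i).

If a point of period $p$ contains a private letter, then its edge lies on a cycle
of length $p$. Every such cycle contains the $L$ steps from $o_0$ to $o_L$ and at
least one more edge. This gives (iii). In (iv), the word must start with some
blocks followed by an exit letter. The exit letter determines its junction, and
injectivity determines the earlier junctions.
\end{proof}

\subsection{Hardness of homomorphism, factoring, and embedding}

A \emph{dependency quantified Boolean formula} $\Phi$ consists of universal
variables $x_1,\dots,x_n$, existential variables $y_1,\dots,y_m$, sets
$D_1,\dots,D_m\subseteq\{1,\dots,n\}$, and nonempty clauses $C_1,\dots,C_r$. It
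is \emph{true} if there is a function
$f=(f_1,\dots,f_m)\colon\{0,1\}^n\to\{0,1\}^m$ such that each $f_k$ depends only
on the coordinates in $D_k$, and $(\alpha,f(\alpha))$ satisfies every clause for
every $\alpha$. Deciding truth is $\NEXP$-complete~\cite{PRA}.

In the reduction, each assignment $\alpha$ becomes a periodic point of $X$, and
its image must name a value $f(\alpha)$. Each lane counts blocks modulo its own
prime. A sliding block code cannot recover this count in the middle of a long
periodic stretch. It must therefore keep the count in the lane of $Y$ with the
same prime. Since it also cannot see which lane is in use, it must satisfy the
constraints of all possible lanes at once.

\begin{reduction}\label{red:dqbf}
Given $\Phi$, let $L=1+2m+n$. Both $G$ and $H$ have one lane for each
\[
\lambda\in\Lambda=\bigl(\{1,\dots,n\}\times\{0,1\}\bigr)\cup\{C_1,\dots,C_r\}
\cup\{y_1,\dots,y_m\}.
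\]
Let $(p_\lambda)_{\lambda\in\Lambda}$ be the first $|\Lambda|$ primes. Each
junction of lane $\lambda$ has a \emph{counter} in $\Zb/p_\lambda$, and reading a
block adds $1$ to it. The gates are the junctions with counter $0$. A junction is
just its counter, except in the lanes $y_k$ of $H$, where it also holds a bit.

The blocks of $G$ are $u_\alpha=\#\,0^m\alpha\,0^m$ for $\alpha\in\{0,1\}^n$.
Lane $(i,b)$ reads $u_\alpha$ exactly when $\alpha_i=b$. The other lanes read
every $u_\alpha$.

The blocks of $H$ are $\#\,\kappa\,\alpha\,\beta$, where $\alpha\in\{0,1\}^n$,
$\beta\in\{0,1\}^m$, and $\kappa=\kappa_1\cdots\kappa_m$ with
$\kappa_k\in\{0\}\cup D_k$. Such a block is read as follows.
\begin{enumerate}
\item Lane $(i,b)$ reads it exactly when $\alpha_i=b$ and no $\kappa_k$ equals
$i$.
\item Lane $C_j$ reads it exactly when $(\alpha,\beta)$ satisfies $C_j$.
\item Lane $y_k$ reads it from a junction with bit $b$ exactly when either
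$\kappa_k=0$ and $\beta_k=b$, or $\kappa_k\ne0$ and $\beta_k\ne b$. The new bit
is $\beta_k$.
\end{enumerate}
Let $G$ and $H$ be the resulting lane graphs, with widths $W_G$ and $W_H$.
\end{reduction}

Thus the bit in lane $y_k$ may change, but only in a block that is unreadable in
both lanes of some variable on which $y_k$ depends. Blocks act injectively in
every lane. Each automaton in step~1 of the lane graph needs only $O(L)$
vertices, so $G$ and $H$ have polynomial size if the widths are polynomial. Write
$X=\shift G$ and $Y=\shift H$.

\begin{lemma}\label{lem:yes}
If $\Phi$ is true, then there is a homomorphism $X\to Y$ whose image contains a
private letter. If $W_G\le W_H$, it can be chosen injective.
\end{lemma}

\begin{proof}
Let $f$ witness that $\Phi$ is true. Replace each block $u_\alpha$ by
$\#\,\kappa\,\alpha\,f(\alpha)$, with $\kappa$ defined as follows. If the block
is immediately preceded by a block $u_{\alpha'}$ with
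$f_k(\alpha')\ne f_k(\alpha)$, then $\kappa_k$ is the least $i\in D_k$ with
$\alpha_i\ne\alpha'_i$. Otherwise $\kappa_k=0$.

Replace each letter of the central cycle by a letter at the same step in $H$,
injectively if $W_G\le W_H$. Replace each entry or exit letter by that of the
same lane in $H$. In lane $y_k$, use the gate with bit $f_k(\alpha)$, where
$u_\alpha$ is the block just after the entry or just before the exit. If an entry
is followed directly by an exit, use the bit $0$.

This rule is local. Given a path in $G$, we check that the image of its label is
read by a path through the same lanes of $H$, with the same counters. In lane
$(i,b)$, consecutive blocks agree at coordinate $i$, so no $\kappa_k$ equals $i$.
In lane $C_j$, every pair $(\alpha,f(\alpha))$ satisfies the clause. In lane
$y_k$, we have $\kappa_k\ne0$ exactly when the bit changes. Finally, if
$W_G\le W_H$, then the original point can be read off from its image.
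\end{proof}

The next lemma is the heart of the reduction.

\begin{lemma}\label{lem:force}
Let $\varphi\colon X\to Y$ be any homomorphism. If lane $\lambda$ of $G$ reads
both $u_\alpha$ and $u_{\alpha'}$, then
$z=\varphi(u_\alpha^\infty.u_{\alpha'}^\infty)$ labels a bi-infinite path in lane
$\lambda$ of $H$.
\end{lemma}

\begin{proof}
The points $\varphi(u_\alpha^\infty)$ and $\varphi(u_{\alpha'}^\infty)$ have
period $L$. By Lemma~\ref{lem:lane}(iii), they are shifts of $v^\infty$ and
$(v')^\infty$ for blocks $v,v'$ of $H$. So $z=v^\infty\,t\,(v')^\infty$ for some
finite word $t$. Let $c$ label one turn around the central cycle of $G$. The
point $\varphi(c^\infty)$ has period $L+1$, so it contains private letters, by
the same lemma.

Let $j,j'\ge0$ with $p_\lambda\mid j+j'$. Consider the point of $X$ that repeats
$c$ forever in the past, enters lane $\lambda$, reads
$u_\alpha^j\,u_{\alpha'}^{j'}$, exits, and repeats $c$ forever. Since $\varphi$
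has finite radius, for all large $j,j'$ its image has the form
\[
\xi\;v^{\,j-J}\;t\;(v')^{\,j'-J'}\;\zeta .
\]
Here the constants $J,J'$ and the one-sided infinite words $\xi,\zeta$ do not
depend on $j,j'$. Both $\xi$ and $\zeta$ contain private letters.

Take a path in $H$ with this label. Let $\eta$ be its vertex after $\xi$, and
$\eta'$ its vertex before $\zeta$. Both are junctions, since they are adjacent to
blocks. Neither depends on $j,j'$. For $\eta$, this is because the last private
letter of $\xi$ labels a single edge and $H$ is deterministic. For $\eta'$, it is
Lemma~\ref{lem:lane}(iv). Let $\lambda'$ be the lane containing $\eta$.

Replacing $(j,j')$ by $(j+1,j'-1)$ changes the counter of the junction where $t$
starts. So $t$ labels paths from two different junctions, and by
Lemma~\ref{lem:lane}(iv) it contains no private letter. The path therefore stays
in lane $\lambda'$ from $\eta$ to $\eta'$. Along the way it reads
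$j+j'-J-J'+|t|/L$ blocks. Modulo $p_{\lambda'}$, this number is the difference of
the counters of $\eta'$ and $\eta$, so it does not depend on $j,j'$.

Replacing $j$ by $j+p_\lambda$ now gives $p_{\lambda'}\mid p_\lambda$, and hence
$\lambda'=\lambda$. As $j$ and $j'$ can be arbitrarily large, every finite factor
of $z$ labels a path in lane $\lambda$. By compactness, so does $z$.
\end{proof}

\begin{lemma}\label{lem:no}
If there is a homomorphism $\varphi\colon X\to Y$, then $\Phi$ is true.
\end{lemma}

\begin{proof}
For each $\alpha$, let $v_\alpha$ be the block repeated in
$\varphi(u_\alpha^\infty)$, and let $f(\alpha)$ be its last $m$ letters. Apply
Lemma~\ref{lem:force} with $\alpha'=\alpha$. The lanes $(i,\alpha_i)$ of $H$ all
read $v_\alpha$, so $v_\alpha=\#\,\kappa\,\alpha\,f(\alpha)$ for some $\kappa$.
The lanes $C_j$ also read $v_\alpha$, so $(\alpha,f(\alpha))$ satisfies every
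clause.

Now suppose $\alpha$ and $\alpha'$ agree on $D_k$, and let
$z=\varphi(u_\alpha^\infty.u_{\alpha'}^\infty)$. By Lemma~\ref{lem:force}, $z$ is
read in lane $(i,\alpha_i)$ for each $i\in D_k$. Hence every block of $z$ has
$\kappa_k=0$. By the same lemma $z$ is read in lane $y_k$, so $\beta_k$ is
constant along $z$. Comparing the two tails gives $f_k(\alpha)=f_k(\alpha')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
For any widths, Lemmas~\ref{lem:yes} and~\ref{lem:no} show that $\Phi$ is true if
and only if there is a homomorphism $X\to Y$.

For \textsc{Factor}, let $W_H=1$ and let $W_G$ be one more than the largest
out-degree of $H$. Then $h(X)>h(Y)$ by Lemma~\ref{lem:lane}(ii). If $\Phi$ is
true, then Lemma~\ref{lem:yes} and Proposition~\ref{prop:onto} give a factor map.

For \textsc{Embedding}, let $W_G=1$ and let $W_H$ be one more than the largest
out-degree of $G$. Then $h(X)<h(Y)$. If $\Phi$ is true, then Lemma~\ref{lem:yes}
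gives an embedding.

In both cases, if $\Phi$ is false there is no homomorphism at all.
\end{proof}

\subsection{Hardness of conjugacy and equality of zeta functions}

Let $Q_1,\dots,Q_k$, with $k\ge2$, be finite sets on which the letters of an
alphabet $\Sigma$ act by partial injections. We view each $Q_i$ as a labeled
graph. A finite or bi-infinite word is \emph{common} if it labels a path in every
$Q_i$, or equivalently in the product graph. If the product graph has a cycle,
then there is a periodic bi-infinite common word. Otherwise there is a $D$ such
that no word of length $D$ is common.

\begin{lemma}\label{lem:common}
Deciding whether there is a bi-infinite common word is $\PSPACE$-hard.
\end{lemma}

\begin{proof}
Take a deterministic one-tape machine that runs in polynomial space, together
with an input. We may assume that it has a single accepting configuration, in
which it idles forever. Choose a polynomially bounded $r$ such that an accepting
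run reaches this configuration in fewer than $2^r$ steps.

We use one set for the pair (state, head position), one for the contents of each
tape cell, and one for each bit of an $r$-bit counter. There is a letter
$(q,h,a,j)$ for each transition from state $q$ at position $h$ on symbol $a$, and
each bit index $j$. It acts as follows.
\begin{itemize}
\item On the first set it is defined only at $(q,h)$, which it sends to the next
state and position.
\item On cell $h$ it is defined only at $a$, which it sends to the symbol
written.
\item On bit $j$ it is defined only by $0\mapsto1$, and on each lower bit only by
$1\mapsto0$.
\item On all other sets it is the identity.
\end{itemize}
One more letter, $\$$, is defined only on the components of the accepting
configuration with counter $2^r-1$. It sends them to the components of the
initial configuration with counter $0$. All of these maps are partial injections.

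In the product graph, each letter other than $\$$ performs one step of the
machine and increments the counter. So every cycle contains $\$$, and a cycle
exists exactly when the machine accepts.
\end{proof}

We now build two shifts that differ only in the parity of some auxiliary bits,
one bit per lane. A sliding block code can flip the bit of any lane that it knows
is not in use. This converts one shift into the other unless there is a
bi-infinite common word.

\begin{reduction}\label{red:conj}
Given $Q_1,\dots,Q_k$, let $L=k+2$. For $\delta\in\{0,1\}$, let $G_\delta$ be the
following lane graph of width $1$. Its blocks are $\#\,a\,z$, where $a\in\Sigma$
and $z\in\{0,1\}^k$ has $z_1+\dots+z_k\equiv\delta\pmod2$. Lane $i$ has junction
set $Q_i$, and every junction is a gate. The block $\#\,a\,z$ takes $q\in Q_i$ to
$q\cdot a$, provided that $q\cdot a$ is defined and $z_i=0$. The two graphs use
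the same private letters.
\end{reduction}

While reading a block, an automaton need only remember $q\cdot a$ and a running
parity. So both graphs have polynomial size. Write $X_\delta=\shift{G_\delta}$.

\begin{lemma}\label{lem:conj}
If there is no bi-infinite common word, then $X_0$ and $X_1$ are conjugate.
\end{lemma}

\begin{proof}
Choose $D$ such that no word of length $D$ is common. To each occurrence of a
block in $x\in X_\delta$ we attach an index $j$. If it is the last of $D$
consecutive blocks, let $j$ be least such that the $\Sigma$-letters of these
blocks label no path in $Q_j$. Otherwise, the run of blocks ending with it has
fewer than $D$ members and follows an entry letter of some lane $i$. In that case
let $j$ be the least index different from $i$. Define $\varphi_\delta(x)$ by
flipping $z_j$ in each block. This rule is local.

In both cases, no path labeled $x$ reads the block in lane $j$. If it is read in
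lane $i\ne j$, then the flipped block has parity $1-\delta$ and still has
$z_i=0$. It therefore joins the same two junctions in $G_{1-\delta}$. So
$\varphi_\delta$ maps $X_\delta$ into $X_{1-\delta}$. The indices $j$ depend only
on letters that are left unchanged, so $\varphi_0$ and $\varphi_1$ are mutually
inverse.
\end{proof}

\begin{lemma}\label{lem:count}
If there is a bi-infinite common word, then $p_t(X_0)\ne p_t(X_1)$ for infinitely
many $t$.
\end{lemma}

\begin{proof}
In a periodic point with a private letter, every run of blocks follows an entry
letter, which identifies its lane. Flipping the bit of the least other lane in
each block is a period-preserving bijection between such points of $X_0$ and of
$X_1$.

It remains to count the points of period $jL$ without private letters. Their
number is $L$ times the number of block sequences of period $j$ that are read in
at least one lane. For nonempty $J\subseteq\{1,\dots,k\}$, let $c_J(j)$ count the
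sequences in $\Sigma^\Zb$ of period $j$ that label a path in every $Q_i$ with
$i\in J$. Let $\nu_\delta(J)$ count the vectors $z$ of parity $\delta$ that
vanish on $J$. By inclusion--exclusion, the number of points is
\[
L\sum_{J\ne\varnothing}(-1)^{|J|-1}\,c_J(j)\,\nu_\delta(J)^j .
\]
For $|J|<k$ we have $\nu_\delta(J)=2^{k-|J|-1}$, whatever $\delta$ is. For
$|J|=k$ we have $\nu_\delta(J)=1-\delta$. Hence
\[
p_{jL}(X_0)-p_{jL}(X_1)=(-1)^{k-1}L\,c_{\{1,\dots,k\}}(j).
\]
This is nonzero whenever $j$ is a period of a bi-infinite common word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
If there is no bi-infinite common word, then $X_0$ and $X_1$ are conjugate by
Lemma~\ref{lem:conj}. If there is one, their zeta functions differ by
Lemma~\ref{lem:count}. Both problems are therefore $\PSPACE$-hard, by
Lemma~\ref{lem:common} and the closure of $\PSPACE$ under complement.
\end{proof}

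\section{Discussion}

\subsection{Overview of results}

Table~\ref{tab:overview} collects our bounds. For \textsc{Homomorphism} and
\textsc{Factor}, the complexity is the same on Fischer covers of mixing AFT
shifts as on arbitrary nondeterministic presentations. This contrasts with the
problems of~\cite{CF}, where irreducibility lowers the complexity from $\PSPACE$
to polynomial time.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Problem & Irreducible deterministic & Deterministic & General\\
\midrule
\textsc{Homomorphism} & $\NEXP$-c & $\NEXP$-c & $\NEXP$-c\\
\textsc{Factor} & $\NEXP$-c & $\NEXP$-c & $\NEXP$-c\\
\textsc{Embedding} & $\NEXP$-h & $\NEXP$-h & $\NEXP$-h\\
\textsc{Conjugacy} & $\PSPACE$-h & $\PSPACE$-h~\cite{CF} & $\PSPACE$-h~\cite{CF}\\
\textsc{Zeta} & $\PSPACE$-c & $\PSPACE$-c & $\PSPACE$-h\\
\bottomrule
\end{tabular}
\caption{Complexity by class of presentation, where c means complete and h means
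hard.}
\label{tab:overview}
\end{table}

Both reductions prove more than the table records. In
Reduction~\ref{red:dqbf}, the negative instances admit no homomorphism at all. So
any property of pairs that holds when $X$ factors onto $Y$, and fails when $X$
does not map to $Y$, is $\NEXP$-hard. The same is true with embedding in place of
factoring. In Reduction~\ref{red:conj}, the negative instances have different
periodic point counts at infinitely many periods. So eventual conjugacy is
$\PSPACE$-hard on the same inputs.

\subsection{Open problems}

The main gaps in Table~\ref{tab:overview} are the upper bounds for
\textsc{Embedding} and \textsc{Conjugacy}. Our certificates do not address
injectivity, since they deliberately send many words of the same class and length
to one image. Is \textsc{Embedding} harder than $\NEXP$? Is \textsc{Conjugacy}
hard for a class beyond $\PSPACE$?

Our reductions also use alphabets that grow with the input, and points with many
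preimages in the presentation. It would be useful to know the complexity of
\textsc{Factor} when either quantity is bounded by a constant.

\begin{thebibliography}{99}

\bibitem{BMMW} J.-C. Birget, S. Margolis, J. Meakin, and P. Weil.
PSPACE-complete problems for subgroups of free groups and inverse finite
automata. \emph{Theoret. Comput. Sci.} 242 (2000).

\bibitem{Bo83} M. Boyle. Lower entropy factors of sofic systems.
\emph{Ergodic Theory Dynam. Systems} 3 (1983).

\bibitem{Bo08} M. Boyle. Open problems in symbolic dynamics.
\emph{Contemp. Math.} 469 (2008).

\bibitem{CFI} J.-Y. Cai, M. F\"urer, and N. Immerman. An optimal lower bound on
the number of variables for graph identification. \emph{Combinatorica} 12 (1992).

\bibitem{CF} J. Cai and R. Frongillo. Computational complexity of problems for
deterministic presentations of sofic shifts. arXiv:2112.03484.

\bibitem{SFT} Conjugacy for mixing subshifts of finite type is decidable.
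Preprint, arXiv:2612.45226.

\bibitem{Co} S. Cook. A taxonomy of problems with fast parallel algorithms.
\emph{Inform. and Control} 64 (1985).

\bibitem{Je} I. Jecker. A Ramsey theorem for finite monoids. \emph{STACS} 2021.
arXiv:2101.05895.

\bibitem{Ko} D. Kozen. Lower bounds for natural proof systems. \emph{FOCS} 1977.

\bibitem{Kr82} W. Krieger. On the subsystems of topological Markov chains.
\emph{Ergodic Theory Dynam. Systems} 2 (1982).

\bibitem{Kr11} W. Krieger. On images of sofic systems. arXiv:1101.1750.

\bibitem{LM} D. Lind and B. Marcus. \emph{An Introduction to Symbolic Dynamics
and Coding}, 2nd ed. Cambridge University Press, 2021.

\bibitem{MMW} B. Marcus, T. Meyerovitch, and C. Wu. A Krieger embedding theorem
for near Markov sofic shifts. arXiv:2606.25475.

\bibitem{PRA} G. Peterson, J. Reif, and S. Azhar. Lower bounds for multiplayer
noncooperative games of incomplete information. \emph{Comput. Math. Appl.} 41
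(2001).

\bibitem{ST} V. Salo and I. T\"orm\"a. Category theory of symbolic dynamics.
\emph{Theoret. Comput. Sci.} 567 (2015).

\bibitem{Th04} K. Thomsen. On the structure of a sofic shift space.
\emph{Trans. Amer. Math. Soc.} 356 (2004).

\end{thebibliography}

\appendix
\section{Zeta Functions in $\PSPACE$}

\begin{proposition}\label{prop:zeta}
\textsc{Zeta} is in $\PSPACE$ for deterministic presentations.
\end{proposition}

\begin{proof}
Let $G$ be deterministic with $n$ vertices. By the formula for the zeta function
of a sofic shift~\cite[\S6.4]{LM},
\[
p_t(\shift G)=\sum_{j=1}^n(-1)^{j+1}\operatorname{tr}(A_j^t).
\]
Here $A_j$ is indexed by the $j$-element sets of vertices. Its $(I,I')$ entry is
the sum, over the letters mapping $I$ bijectively onto $I'$, of the signs of
these bijections. Each entry is computable in polynomial time.

If $H$ has $n'$ vertices, then the sequence $p_t(\shift G)-p_t(\shift H)$
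satisfies a linear recurrence of order at most $d=2^n+2^{n'}$. It vanishes for
all $t\ge1$ exactly when it vanishes for $1\le t\le d$. Powers of an integer
matrix, with the exponent in unary, can be computed in uniform
$\mathsf{NC}^2$~\cite{Co}, and hence in space polylogarithmic in the input
length. Our matrices and exponents have exponential size, and their bits can be
recomputed on demand. So all $d$ comparisons can be made in polynomial space.
\end{proof}

\end{document}
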